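\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}

\title{On finite groups with a prescribed set of noncommutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{noncommutator} of a group is an element which is not of the form $[a,b]=a^{-1}b^{-1}ab$.
Skresanov and, independently, Hatem and Siniora used a computer to find finite perfect groups with a single noncommutator,
which settled a problem of MacHale. Such an element is always central.
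We prove that a subset $S$ of a finite abelian group $A$ is the set of all noncommutators of a nonabelian finite group with center $A$
if and only if $A\setminus S$ is a nonempty union of subgroups and some prime divides the order of every element of~$S$.
In particular, for every $n\geq 1$ there are infinitely many finite perfect groups with exactly $n$ noncommutators.
The construction needs no computer.
\end{abstract}

\section{Introduction}

The difference between the set of commutators of a finite group and its derived subgroup is a classical topic, surveyed in~\cite{kappe}.
Let us call a finite group an \emph{Ore group} if all its elements are commutators.
Nonabelian finite simple groups are Ore groups~\cite{lost}, and so are finite quasisimple groups apart from a short list of exceptions~\cite{blau,liebeck}.
Wreath products, on the other hand, supply many perfect groups with noncommutators, as Isaacs observed~\cite{isaacs}.

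MacHale's Problem~17.76 in the Kourovka notebook~\cite{kourovka} asks whether a finite group of order greater than $2$ can have just one noncommutator.
Such a group has to be perfect, and its noncommutator has to be a central involution.
More generally, if a perfect group has at most four noncommutators, then they are all central, since the group permutes them by conjugation and $\Sym(4)$ is solvable.

Skresanov~\cite{skresanov} solved the problem by checking in GAP that the derived subgroup of $C_2\wr M_{11}$, with $M_{11}$ acting on $22$ points,
has exactly one noncommutator. This group has order $16609443840$, and its central powers give infinitely many examples.
Independently, Hatem and Siniora~\cite{hatem} found two examples of order $368640$ by a computer search, and showed that this order is the least possible.

We extend these existence results from one central involution to an arbitrary set of central elements, and we find exactly which sets occur.

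\begin{theorem}
Let $A$ be a finite abelian group and let $S\subseteq A$. There is a nonabelian finite group $G$ with $Z(G)=A$ whose set of noncommutators is $S$
if and only if
\begin{enumerate}
\item[\rm(a)] $A\setminus S$ is a nonempty union of subgroups of $A$, and
\item[\rm(b)] there is a prime which divides the order of every element of $S$.
\end{enumerate}
When these conditions hold, one can choose $G$ to be perfect, to contain any given finite group, and to map onto any given Ore group.
\end{theorem}

MacHale's problem is the case $|S|=1$. Our groups are built from permutational wreath products and central products,
the tools used in~\cite{isaacs} and~\cite{skresanov}. Section~2 treats commutator equations in wreath products, and Section~3 deals with the case
where $A$ is elementary abelian and $S=A\setminus\{1\}$. The main step is in Section~4, where we construct extensions
in which prescribed commuting pairs, and no others, lift to commuting pairs.
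(Extensions in which all commuting pairs lift were studied by Moravec and Jezernik~\cite{moravec,jezernik}.)
These sections use neither a computer nor the classification of finite simple groups.
The necessity of~(b), proved in Section~5, does use the classification, in particular through theorems of Blau~\cite{blau} and of Costantini, Lucchini and Nemmi~\cite{cln}.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[\rm(1)] For every $n\geq1$, every finite group embeds in a finite perfect group with exactly $n$ noncommutators.
In particular, there are infinitely many such groups for each~$n$.
\item[\rm(2)] A nontrivial finite abelian group $A$ is the center of a nonabelian finite group with set of noncommutators $A\setminus\{1\}$
if and only if $|A|$ is a prime power.
\item[\rm(3)] The proper quotients of finite groups with exactly one noncommutator are precisely the Ore groups.
\end{enumerate}
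\end{corollary}
\begin{proof}
Any $n$ nonidentity elements of an elementary abelian $2$-group form a set satisfying (a) and~(b), which gives~(1).
The set $A\setminus\{1\}$ always satisfies~(a), and it satisfies~(b) exactly when $|A|$ is a prime power, which gives~(2).
If a group has only one noncommutator, then each coset of a nontrivial normal subgroup contains a commutator, so all proper quotients are Ore groups.
The converse in~(3) is the last assertion of the Theorem with $|A|=2$ and $|S|=1$.
\end{proof}

The groups that we construct are very large, and we leave open the following question, which is answered in~\cite{hatem} for $n=1$.
\medskip

\noindent
\textbf{Question.}
\emph{How does the least order of a finite perfect group with exactly $n$ noncommutators grow with $n$?}

\section{How to solve commutator equations}

We write $x^y=y^{-1}xy$. For an epimorphism $\pi\colon Q\to R$ and $x,y\in R$, set
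\[
K_\pi(x,y)=\{[x',y'] : \pi(x')=x,\ \pi(y')=y\}\subseteq\pi^{-1}([x,y]).
\]
We say that $\pi$ is \emph{full at} $(x,y)$ if this inclusion is an equality, and that $\pi$ is \emph{full} if it is full at every pair.
We will use that $\Alt(n)$ is an Ore group for $n\geq5$~\cite{ito,ore}, and that $\SL_n(s)$ is an Ore group for $s>3$~\cite{thompson}.
The first lemma is well known.

\begin{lemma}\label{abelian}
Let $M$ be an abelian normal subgroup of a group containing $x$ and $y$, and let $J=\langle x,y\rangle$.
Then $(e,f)\mapsto[x,y]^{-1}[xe,yf]$ is a homomorphism from $M\times M$ onto $[M,J]$.
\end{lemma}
\begin{proof}
In additive notation the map is $(e,f)\mapsto e(y-[x,y])+f(1-x^y)$. Its image is $M(1-b)+M(1-a)$, where $a=x^{xy}$ and $b=(y^{-1})^{xy}$.
This equals $[M,J]$, because $a$ and $b$ generate $J$.
\end{proof}

Let $\Omega$ be a finite set. An element $w\in Y\wr\Sym(\Omega)$ acts on $\Omega$ on the right and has coordinates $w_\omega\in Y$, with
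$(ww')_\omega=w_\omega w'_{\omega w}$. If $\Omega$ is the set of right cosets of a subgroup $C$ of a group $X$, with representatives $s_\omega$,
then $x_\omega=s_\omega xs_{\omega x}^{-1}$ defines the \emph{standard embedding} $X\to C\wr\Sym(\Omega)$.

Let $E\trianglelefteq Y$, let $x,y\in Y\wr\Sym(\Omega)$ and let $g\in[x,y]E^\Omega$. The equation
\begin{equation}\label{wreq}
[xe,yf]=g,\qquad e,f\in E^\Omega,
\end{equation}
splits into independent equations, one for each orbit of $\langle x,y\rangle$ on $\Omega$.
We solve them by the standard device of viewing a commutator as the boundary of a surface; compare~\cite{culler}.

\begin{lemma}\label{surface}
Let $O$ be the orbit of $\omega$, and let $J_\omega$ be the group of $\omega$-coordinates of those elements of $\langle x,y\rangle$ which fix $\omega$.
Suppose that $g$ has $k$ cycles on $O$. Then $\gamma=1+(|O|-k)/2$ is an integer, and there are elements $a_i,b_i\in J_\omega$ and $g_j\in Y$ such that
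\eqref{wreq} is solvable on $O$ if and only if
\begin{equation}\label{sureq}
\prod_{i=1}^{\gamma}[a_ie_i,b_if_i]=\prod_{j=1}^{k}g_j^{h_j}
\end{equation}
is solvable with $e_i,f_i,h_j\in E$. Here $g_j$ is conjugate in $Y$ to the product of the coordinates of $g$ along its $j$th cycle,
and the two sides of~\eqref{sureq} are congruent modulo $E$. If $[x,y]\in E^\Omega$, then $\gamma=1$ and $J_\omega E=\langle a_1,b_1\rangle E$.
\end{lemma}
\begin{proof}
We may assume that $\Omega=O$. Let $F$ be free on $\xi,\eta$, let $c=[\xi,\eta]$, and let $\varphi$ be the homomorphism sending $\xi,\eta$ to $x,y$.
We regard $F$ as the fundamental group of a torus with one boundary loop~$c$.
The stabilizer $F_\omega$ corresponds to a connected cover with Euler characteristic $-|O|$ and $k$ boundary loops, hence of genus $\gamma$. Therefore
\[
F_\omega=\Bigl\langle\alpha_i,\beta_i,c_j \Bigm| \prod_{i=1}^\gamma[\alpha_i,\beta_i]=c_1\cdots c_k\Bigr\rangle,
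\qquad c_j=u_jc^{n_j}u_j^{-1},
\]
where $u_j\in F$, the point $\omega_j=\omega u_j$ lies on the $j$th cycle, and $n_j$ is the length of that cycle.
Let $\psi\colon F_\omega\to Y$ be the homomorphism $u\mapsto\varphi(u)_\omega$, and put
\[
a_i=\psi(\alpha_i),\qquad b_i=\psi(\beta_i),\qquad g_j=\varphi(u_j)_\omega\,(g^{n_j})_{\omega_j}\,\varphi(u_j)_\omega^{-1}.
\]
Since $g_j\equiv\psi(c_j)$ modulo $E$, all assertions except the equivalence follow.

Every pair $(xe,yf)$ gives in the same way a homomorphism $\psi'\colon F_\omega\to Y$ congruent to $\psi$ modulo $E$, and every such homomorphism arises.
Indeed, the coordinates of $x$ and $y$ label the edges of the Schreier graph on $O$. We can keep the labels on a spanning tree,
and the other edges correspond to free generators of~$F_\omega$.

The set of commutators $[xe,yf]$ is invariant under conjugation by $E^O$. Two elements of $[x,y]E^O$ are $E^O$-conjugate exactly when
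their cycle products starting at $\omega_j$ are $E$-conjugate for each $j$.
So \eqref{wreq} is solvable if and only if, for some $\psi'$, each $\psi'(c_j)$ is $E$-conjugate to $g_j$.
By the presentation of $F_\omega$, this is the solvability of~\eqref{sureq}.
\end{proof}

Note that $\gamma=1$ if $[x,y]$ fixes $O$ pointwise, and $\gamma\geq2$ otherwise.
Taking $E=Y$, we see that \emph{if $Y$ is an Ore group, then $Y\wr R\to R$ is full for every finite permutation group $R$}.

\section{How to construct the first examples}

\begin{proposition}\label{basic}
Let $r>1$ be a power of a prime $p$. There is a finite group $D$ with normal subgroups $Z,V,N$ and an element $t$ such that:
\begin{enumerate}
\item[\rm(i)] $Z=Z(D)$ is elementary abelian of order $r$, the group $D/Z$ has trivial center, and the set of noncommutators of $D$ is $Z\setminus\{1\}$;
\item[\rm(ii)] $V\neq1$, $V\cap Z=1$, $VZ\leq Z(N)$, the groups $V$ and $N/VZ$ are elementary abelian $p$-groups, $C_V(t)=1$, and
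every element of $V$ is a commutator in $N$.
\end{enumerate}
The group $D$ can be chosen to contain any given finite group.
\end{proposition}
\begin{proof}
\emph{Step 1: a $p$-group.} Let $F=\F_{r^3}$, with trace map $\Tr\colon F\to\F_r$. Let $P$ consist of the tuples $(u,w;v_1,v_2;z)\in F^4\times\F_r$,
where the product of such a tuple with $(u',w';v_1',v_2';z')$ is
\[
\bigl(u+u',\,w+w';\ v_1+v_1'+uu'^r,\ v_2+v_2'+uw'^r;\ z+z'+\Tr(uw')\bigr).
\]
This is a group, and the commutator of the same two tuples is
\[
\bigl(0,0;\ uu'^r-u'u^r,\ uw'^r-u'w^r;\ \Tr(uw'-u'w)\bigr).
\]
We claim that
\begin{equation}\label{commP}
(0,0;v_1,v_2;z)\text{ is a commutator in }P\iff(v_1,v_2)\neq(0,0)\text{ or }z=0.
\end{equation}

We have $uu'^r=u'u^r$ exactly when $u,u'$ are linearly dependent over $\F_r$. Consider a commutator with $v_1=v_2=0$.
If $u=u'=0$, then $z=0$. Otherwise we may assume that $u\ne0$ and $u'=cu$ with $c\in\F_r$. Then $v_2=u(w'-cw)^r$, so $w'=cw$ and again $z=0$.

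Now let $v_1\neq0$. All elements of the $3$-dimensional $\F_r$-space $\bigwedge^2F$ are decomposable, so the linear map $u\wedge u'\mapsto uu'^r-u'u^r$
is injective and hence onto $F$. Choose $u,u'$ giving $v_1$, and then $w,w'$ giving $v_2$.
Adding $(cu^{r^2},cu'^{r^2})$ to $(w,w')$, where $c\in F$, preserves $v_2$ and adds $\Tr(-cv_1^{r^2})$ to the last coordinate. So every $z$ occurs.

Finally, let $v_1=0\neq v_2$. Taking $u'=w=0$ and $u=v_2w'^{-r}$, we obtain the last coordinate $\Tr(v_2w'^{1-r})$.
As $w'$ varies, $v_2w'^{1-r}$ runs through all elements of $F$ with the same norm $\nu$ as $v_2$.
Consider the $r$ polynomials $X^3-zX^2+bX-\nu$ with $b\in\F_r$. Zero is a root of none of them, and each other element of $\F_r$ is a root of just one.
So one of them is irreducible, and its roots in $F$ have norm $\nu$ and trace $z$. This proves~\eqref{commP}.

\emph{Step 2: an acting group.} The number $r^2+r+1$ is odd, greater than $3$ and not divisible by $9$, so it has a prime divisor $\ell>3$.
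This prime does not divide $r\pm1$. Let $T=\langle t\rangle\leq F^\times$ have order $\ell$, and let $t$ act on $P$ by
\[
(u,w;v_1,v_2;z)\mapsto(tu,\,t^{-1}w;\,t^{1+r}v_1,\,t^{1-r}v_2;\,z).
\]
None of the four multipliers is $1$. Put $Y=P\rtimes T$.

Let $d>1$ be a power of $\ell$, let $s\equiv1\pmod{\ell(d+1)}$ be a prime, and let $\Gamma=\SL_d(s)$.
Any given finite group embeds in $\Gamma$ if $d$ is large. The center of $\Gamma$ is a nontrivial cyclic $\ell$-group, and we identify $T$ with its subgroup of order~$\ell$.
We claim that
\begin{equation}\label{commGamma}
\text{each }h\in\Gamma\setminus\{1\}\text{ equals }[x,y]\text{ for some }x,y\in\Gamma\text{ with }t\in\langle x,y\rangle.
\end{equation}
If $h$ is central, then $t\in\langle h\rangle$, and any expression of $h$ as a commutator will do.
Otherwise we use Sourour's theorem~\cite{sourour}: a nonscalar invertible matrix is a product of two matrices with prescribed eigenvalues
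in the ground field, subject only to the determinant condition. Take $\mu\in\F_s^\times$ of order $d+1$, and write $h=x_1^{-1}x_2$,
where $x_1$ and $x_2$ both have the distinct eigenvalues $\mu^j$, $|j|\leq(d-1)/2$.
The centralizer of $x_1$ in $\GL_d(s)$ contains elements of every determinant, so $x_2=x_1^y$ with $y\in\Gamma$.
Then $h=[x_1t,y]$ and $(x_1t)^{d+1}=t$, which proves~\eqref{commGamma}.

\emph{Step 3: the group $D$.} Let $\Omega=\Gamma/T$. The standard embedding puts $\Gamma$ inside $T\wr\Sym(\Omega)\leq Y\wr\Sym(\Omega)$,
and sends $t$ to $(t,\dots,t)$. Let $D$ be the quotient of $P^\Omega\rtimes\Gamma$ by the normal subgroup
\[
\Bigl\{(0,0;0,0;z_\omega)_{\omega\in\Omega} : \sum_\omega z_\omega=0\Bigr\}.
\]
Let $N$ be the image of $P^\Omega$. Let $V$ and $Z\cong\F_r$ be the images of the subgroups supported on the $v$-coordinates and on the $z$-coordinates, respectively.
Let $M$ be the image of the subgroup where all $u$-coordinates vanish.
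Then $M$ is abelian and normal in $D$, and $D/M=U\rtimes\Gamma$, where $\Gamma$ acts faithfully on $U=F^\Omega$.
The element $t$ has no nontrivial fixed points on $N/Z$, or on any of $V$, $U$, $M/VZ$ and $N/VZ$.
An element which is central modulo $Z$ acts trivially on $U$, so it lies in $N$, and then in $Z$. Thus $Z(D/Z)=1$ and $Z(D)=Z$.
Part~(ii) follows from the construction and~\eqref{commP}.

Suppose that $z\in Z$ is a commutator in $D$. Then some $(0,0;0,0;z_\omega)_\omega$ with $\sum z_\omega=z$ is a commutator $[x,y]$ in $Y\wr\Sym(\Omega)$.
By Lemma~\ref{surface} with $E=Y$, the sum of the $z_\omega$ over any orbit of $\langle x,y\rangle$ is a commutator $[a,b]$ in~$Y$.
It is a central $p$-element, so $\langle a,b\rangle$ is nilpotent and we may replace $a,b$ by their $p$-parts, which lie in $P$.
By~\eqref{commP} each of these sums is zero. Hence $z$ is trivial.

\emph{Step 4: every $g\in D\setminus Z$ is a commutator.} If $g\in VZ$, we lift $g$ to $P^\Omega$ so that $z_\omega=0$ except at one point where
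the $v$-coordinates are not both zero, and apply~\eqref{commP}.

Let $g\in N\setminus VZ$. There is $e\in N$ with $[e,t]\equiv g$ modulo $VZ$. The form $\sum_\omega\Tr(u_\omega w'_\omega-u'_\omega w_\omega)$
is nondegenerate, so all elements of $gZ$ are $N$-conjugate modulo $V$. Hence $[e^n,t^n]\equiv g$ modulo $V$ for some $n\in N$.
Since $[V,t^n]=V$, Lemma~\ref{abelian} shows that $g$ is a commutator.

Finally, let $g$ have image $h\neq1$ in $\Gamma$, and take $x,y$ from~\eqref{commGamma}. By Lemma~\ref{abelian}, exactly $|U|$ pairs in $xU\times yU$
have commutator $gM$. The pair $(x,y)$ has at most $|U|$ conjugates under $U$, and their commutators are not all equal, since $h$ does not centralize $U$.
So some pair $(x',y')\in xU\times yU$ with commutator $gM$ is not $U$-conjugate to $(x,y)$.
Then $\langle x',y'\rangle\cap U\neq1$. Otherwise $\langle x',y'\rangle$ would have a central element in $tU$.
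That element is $U$-conjugate to $t$, whose centralizer in $U\rtimes\Gamma$ is $\Gamma$, so $(x',y')$ would be $U$-conjugate to $(x,y)$.

Let $J\leq D$ be generated by lifts of $x'$ and $y'$. Since $J$ meets $tN$, we have $V\leq[M,J]$ and $[M,J]Z=M$.
Also $J$ contains an element of $N\setminus M$, whose commutators with $M$ cover $Z$ modulo $V$.
Thus $[M,J]=M$, and $g$ is a commutator by Lemma~\ref{abelian}.
\end{proof}

Observe that $D/V$, $D/Z$ and $D/VZ$ are Ore groups. Moreover, every element of $D$ is a product of two elements outside $Z$, and so of two commutators.

\section{How to prescribe the noncommutators}

The existence part of the Theorem will follow from the next result.

\begin{proposition}\label{master}
Let $R$ be a finite group and $p$ a prime. Let $\mathcal F$ be a set of $2$-generated abelian subgroups of $R$ which is closed under conjugation and taking subgroups,
and which contains every $2$-generated abelian subgroup whose Sylow $p$-subgroup is cyclic.
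Then there are a finite group $Q\neq1$ with $Z(Q)=1$ and an epimorphism $\pi\colon Q\to R$ such that, for all $x,y\in R$,
\[
K_\pi(x,y)=\begin{cases}
\ker\pi\setminus\{1\}&\text{if }[x,y]=1\text{ and }\langle x,y\rangle\notin\mathcal F,\\
\pi^{-1}([x,y])&\text{otherwise.}
\end{cases}
\]
The kernel of $\pi$ can be chosen to contain any given finite group.
\end{proposition}

We need two lemmas. The first makes every element outside an elementary abelian normal subgroup a commutator, and changes nothing inside that subgroup.

\begin{lemma}\label{smooth}
Let $\sigma\colon H\to R$ be an epimorphism of finite groups, and let $V\leq\ker\sigma$ be a nontrivial elementary abelian normal subgroup of $H$
such that $H/V\to R$ is full. Then $\sigma$ extends to an epimorphism $\pi\colon Q\to R$ from a finite group $Q\geq H$ such that $C_Q(\ker\pi)\leq V$ and
\[
K_\pi(x,y)=\bigl(\pi^{-1}([x,y])\setminus V\bigr)\cup\bigl(K_\sigma(x,y)\cap V\bigr)\quad\text{for all }x,y\in R.
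\]
The kernel of $\pi$ can be chosen to contain any given finite group.
\end{lemma}
\begin{proof}
Take a group $D$ satisfying Proposition~\ref{basic}(i) with $r=|V|$ and containing the given finite group. Identify its center $Z$ with the subgroup $V$ of $H$.
Let $H$ act on $\Omega=H/V$ by right multiplication, and form $D^\Omega\rtimes H$. Since $H/V$ acts on $V$, we have an $H$-equivariant homomorphism
\[
\theta\colon Z^\Omega\to V,\qquad (z_\omega)\mapsto\prod_\omega z_\omega^{\,\omega},
\]
which is bijective on each factor. The subgroup $\{z^{-1}\theta(z):z\in Z^\Omega\}$ is normal in $D^\Omega\rtimes H$; let $Q$ be the quotient.
The group $H$ and each factor $D$ embed in $Q$, and $Q/V\cong(D/Z)\wr(H/V)$. Let $\pi$ be the composite $Q\to H/V\to R$.
The base group of $Q/V$ has trivial centralizer, so $C_Q(\ker\pi)\leq V$.

Let $g\in\pi^{-1}([x,y])\setminus V$. Choose lifts $x',y'\in H$ of $x,y$ such that $[x',y']$ and $g$ have the same image in $H/V$.
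Then $g$ is represented by $[x',y']d$ for some $d\in D^\Omega$, and we apply Lemma~\ref{surface} with $E=Y=D$ to the permutations induced by $x',y'$.
If $[x',y']\notin V$, then $\gamma\geq2$ on every orbit, so \eqref{sureq} is solvable.
If $[x',y']\in V$, then some coordinate of $d$ is outside $Z$. Multiplying $d$ by an element of $\ker\theta$, we may assume that every coordinate is trivial or outside $Z$.
On a given orbit, either all $g_j$ are trivial, or some $g_j$ is noncentral modulo $Z$. In the latter case we can choose $h_j$ so that the right side of~\eqref{sureq}
is outside $Z$. In both cases the right side is a commutator. Hence $g\in K_\pi(x,y)$.

Now let $g\in K_\pi(x,y)\cap V$. Then $g$ is represented by $[x'e,y'f]=[x',y']z$, where $x',y'\in H$ are lifts of $x,y$, $e,f\in D^\Omega$,
$[x',y']\in V$ and $z\in Z^\Omega$. By Lemma~\ref{surface}, the product of the coordinates of $z$ over each orbit of $J=\langle x',y'\rangle$
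is a commutator in $D$, so it is trivial. Thus $z\in[Z^\Omega,J]$ and $g=[x',y']\theta(z)\in[x',y'][V,J]$.
Lemma~\ref{abelian} gives $g\in K_\sigma(x,y)$. The inclusion $K_\sigma(x,y)\subseteq K_\pi(x,y)$ is clear.
\end{proof}

\begin{lemma}\label{block}
Let $X$ be a finite group, and let $\mathcal C$ be a conjugation-invariant set of subgroups isomorphic to $C_p\times C_p$.
There is an epimorphism $\rho\colon X^*\to X$ from a finite group such that $1\notin K_\rho(x,y)$ whenever $\langle x,y\rangle$ is abelian
and contains a member of $\mathcal C$, and $\rho$ is full at all other pairs.
\end{lemma}
\begin{proof}
By taking fiber products over $X$, we may assume that $\mathcal C$ is the conjugacy class of one subgroup $C$.
Take $D,Z,V$ from Proposition~\ref{basic} with $r=p$. Let $\widetilde C$ be a nonabelian group of order $p^3$, with its center identified with $Z$
and its central quotient with $C$. The central product $H=\widetilde C\circ D$ has an epimorphism $\sigma\colon H\to C$ with kernel $D$.
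For $a,b\in C$ with lifts $\tilde a,\tilde b\in\widetilde C$, the set $K_\sigma(a,b)$ is the set of commutators of $D$ multiplied by $[\tilde a,\tilde b]\in Z$.
So it contains $V\setminus\{1\}$, and it contains $1$ exactly when $\langle a,b\rangle\neq C$. The map $H/V\to C$ is full, because $D/V$ is an Ore group.
Lemma~\ref{smooth} now gives an epimorphism $\tau\colon Y\to C$, with kernel $E\geq D$, such that $C_Y(E)\leq E$ and
\begin{equation}\label{gadget}
K_\tau(a,b)=\begin{cases}E\setminus\{1\}&\text{if }\langle a,b\rangle=C,\\ E&\text{otherwise.}\end{cases}
\end{equation}

Consider the standard embedding $X\leq C\wr\Sym(\Omega)$. Let $X^*$ be the preimage of $X$ in $Y\wr\Sym(\Omega)$, and let $\rho\colon X^*\to X$
be the natural map, with kernel $E^\Omega$. Given $x,y\in X$ and $g\in\rho^{-1}([x,y])$, apply Lemma~\ref{surface} to lifts of $x,y$.
Both sides of~\eqref{sureq} lie in $E$, as $C$ is abelian.

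Suppose that $[x,y]\neq1$. On an orbit with $\gamma\geq2$, equation~\eqref{sureq} is solvable by~\eqref{gadget}, since every element of $E$
is a product of two nonidentity elements. On an orbit with $\gamma=1$, the image of $g_1$ in $C$ is an $X$-conjugate of $[x,y]$.
So $g_1\notin E$, and $g_1$ does not centralize $E$. We can therefore make the right side of~\eqref{sureq} nontrivial, and solve the equation by~\eqref{gadget}.

Suppose that $B=\langle x,y\rangle$ is abelian. On the orbit of $\omega$ we have $\gamma=1$, and the images of $a_1,b_1$ generate $C\cap s_\omega Bs_\omega^{-1}$.
If $B$ contains no conjugate of $C$, then \eqref{sureq} is always solvable. Otherwise these images generate $C$ for some $\omega$, and \eqref{sureq} has no solution for $g=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{master}]
Fix a multiple $m\geq3$ of $|R|$. Take the group $D$ of Proposition~\ref{basic} with $r=p$, and write $D_0,N_0,V_0$ for the images of $D,N,V$ in $D/Z$. Put
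\[
L=D_0\wr\Alt(m^2),\qquad W=V_0^{m^2}\trianglelefteq L.
\]
Then $L/W$ is an Ore group by the remark after Lemma~\ref{surface}, and $W\cap Z(L)=1$. We first prove the following.
\begin{itemize}
\item[$(*)$] Every $w\in W\setminus\{1\}$ equals $[a,b]$ for some $a,b\in L$ such that $a^m$ and $b^m$ lie in $N_0^{m^2}$ and do not commute.
\end{itemize}
This property is invariant under conjugation. Conjugating one nontrivial coordinate of $w$ by $t$ if necessary, we may assume that
the product $v$ of the coordinates of $w$ is nontrivial. Identify the $m^2$ points with $(\mathbb Z/m\mathbb Z)^2$.
The two basic translations are commuting even permutations and generate a transitive group. Since $v$ is a commutator in $N_0$,
Lemma~\ref{surface} with $E=Y=N_0$ gives lifts $a,b\in N_0\wr\Alt(m^2)$ of these translations with $[a,b]=w$.
Then $a^m,b^m\in N_0^{m^2}$, and
\[
[a^m,b^m]=\prod_{0\leq i,j<m}w^{a^ib^j}=(v,\dots,v)\neq1.
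\]
This proves $(*)$.

Let $R_1=\Alt(2pm)\wr R$, where $R$ acts on itself by right multiplication, and put
\[
\widehat X=R_1\times L,\qquad X=\widehat X/W=R_1\times L/W.
\]
The natural map $X\to R$ is full. Let $\mathcal C$ consist of the subgroups $C\cong C_p\times C_p$ of $X$ such that
\begin{enumerate}
\item[(C1)] $C$ is the image of an abelian subgroup of $\widehat X$, and
\item[(C2)] the image of $C_X(C)$ in $R$ does not belong to $\mathcal F$.
\end{enumerate}
Let $\rho\colon X^*\to X$ be given by Lemma~\ref{block}. Let $H$ be the fiber product of $\widehat X$ and $X^*$ over $X$, and let $\sigma\colon H\to R$ be the natural map.
Thus $W\trianglelefteq H$ and $H/W\cong X^*$. We show that for commuting $x,y\in R$ and $B=\langle x,y\rangle$,
\begin{equation}\label{inW}
K_\sigma(x,y)\cap W=\begin{cases}W&\text{if }B\in\mathcal F,\\ W\setminus\{1\}&\text{if }B\notin\mathcal F.\end{cases}
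\end{equation}
We will use that a subgroup $C_p\times C_p$ of a $2$-generated finite abelian group contains all its elements of order $p$.

Let $w\in W\setminus\{1\}$, and take $a,b$ from $(*)$. The elements $(x,a)$ and $(y,b)$ of $\widehat X$ have commutator $w$, so their images $\xi,\eta\in X$ commute.
The group $C=\langle\xi^m,\eta^m\rangle$ is an elementary abelian $p$-group. Its preimage in $\widehat X$ is $\langle a^m,b^m\rangle W$, which is nonabelian and has $W$ in its center.
Hence $C\cong C_p\times C_p$ and $C$ fails~(C1). So $\langle\xi,\eta\rangle$ contains no member of $\mathcal C$, and $\rho$ is full at $(\xi,\eta)$.
In particular $\xi,\eta$ have commuting lifts in $X^*$, and $w\in K_\sigma(x,y)$.

Suppose that $B\in\mathcal F$. Take $c\in\Alt(2pm)$ of order $pm$, and let $\lambda$ be the element of the base group of $R_1$ with coordinate $c$ at the points of $B$
and $1$ elsewhere. The elements $x\lambda$ and $y$ of $R_1$ commute, and $(x\lambda)^m=\lambda^m$ has order $p$ and support $B$.
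Any subgroup $C\cong C_p\times C_p$ of $\langle x\lambda,y\rangle$ contains $\lambda^m$. So the image of $C_X(C)$ in $R$ stabilizes the set $B$ and is a subgroup of $B$,
which means that $C$ fails~(C2). Hence the pair $(x\lambda,y)$ has commuting lifts in $X^*$ as well as in $\widehat X$, and $1\in K_\sigma(x,y)$.

Suppose that $B\notin\mathcal F$ and that $x,y$ have commuting lifts in $H$. Their images in $X$ generate an abelian group $B_1$ mapping onto $B$.
The Sylow $p$-subgroup of $B$ is not cyclic, so $B_1$ has a subgroup $C\cong C_p\times C_p$. It satisfies~(C1), because the images of the lifts in $\widehat X$ commute.
It satisfies~(C2), because $B_1\leq C_X(C)$. But the images of the lifts in $X^*$ also commute, contrary to Lemma~\ref{block}. This proves~\eqref{inW}.

Next, $X^*\to R$ is full. Indeed, let $x,y\in R$ and let $g\in X^*$ lie over $[x,y]$. If $\rho(g)\neq1$, choose lifts $\xi,\eta\in X$ of $x,y$ with $[\xi,\eta]=\rho(g)$.
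If $\rho(g)=1$, then $x,y$ commute, and we take the pair $(\xi,\eta)$ obtained above from any $w\in W\setminus\{1\}$.
In both cases $\rho$ is full at $(\xi,\eta)$, so $g\in K_\rho(\xi,\eta)$.

We may therefore apply Lemma~\ref{smooth} to $\sigma$ and $W$. By~\eqref{inW}, the resulting map $\pi\colon Q\to R$ has the required sets $K_\pi(x,y)$.
Finally, $Z(Q)\leq W\cap Z(H)=1$.
\end{proof}

\begin{proof}[Proof of the Theorem: existence]
Assume (a) and (b), and let $p$ be a prime as in~(b). Let $X$ be an Ore group with $A\leq Z(X)$ which maps onto the given Ore group.
For instance, take the direct product of the latter with one group $\SL_n(s)$, where $s>3$ and $s\equiv1\pmod n$, for each factor $C_n$ in a cyclic decomposition of $A$.
Put $R=X/A$, and let $\mathcal F$ consist of the subgroups $\langle x,y\rangle A/A$ with $[x,y]\in A\setminus S$.

If $[x,y]\in A$, then the derived subgroup of $\langle x,y\rangle A$ is $\langle[x,y]\rangle$. So by~(a), a $2$-generated abelian subgroup of $R$ lies in $\mathcal F$
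if and only if the derived subgroup of its preimage in $X$ misses $S$. Hence membership in $\mathcal F$ can be tested on any generating pair,
and $\mathcal F$ is closed under conjugation and taking subgroups. If $[x,y]\in A$ and $\langle x,y\rangle A/A$ has a cyclic Sylow $p$-subgroup,
then the nilpotent group $\langle x,y\rangle A$ has an abelian Sylow $p$-subgroup. In that case $[x,y]$ has order prime to $p$, so it is not in $S$.

Take $\pi\colon Q\to R$ from Proposition~\ref{master}, and let
\[
G=\{(u,g)\in X\times Q : uA=\pi(g)\}.
\]
Since $Z(Q)=1$, we have $Z(G)=A\times1$. The element $(u,g)$ is a commutator in $G$ if and only if there are $x,y\in X$ with $[x,y]=u$ and $g\in K_\pi(xA,yA)$.
As $X$ is an Ore group, this always holds when $g\neq1$. When $g=1$ we have $u\in A$, and it holds exactly when $u\notin S$.
So the set of noncommutators is $S\times1$. The group $G$ is perfect, as it is generated by the complement of its proper subgroup $Z(G)$.
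It contains $\ker\pi$ and maps onto $X$.
\end{proof}

\section{How to check that the conditions are necessary}

If $[x,y]$ is central, then $[x,y]^k=[x^k,y]$ for all $k$. Since $1$ is a commutator, this proves that (a) is necessary.
For~(b) we need the following known results.
\begin{enumerate}
\item[(F1)] If $X$ is a finite almost simple group with socle $X_0$ and $X/X_0$ is abelian, then $X=BX_0$ for an abelian subgroup $B$ \cite[Theorem~2]{cln}.
\item[(F2)] In a finite quasisimple group every central element of odd order is a commutator, since all exceptions in~\cite[Theorem~1]{blau} have even order.
See also~\cite[Table~1]{liebeck}.
\item[(F3)] Let $X_0$ be a nonabelian finite simple group whose Schur multiplier has order divisible by two distinct primes.
By the tables of multipliers and outer automorphisms in~\cite{atlas} and~\cite[Chapter~6]{gls}, one of the following holds:
\begin{itemize}
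\item $X_0$ is $\Alt(6)$, $\Alt(7)$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$, $M_{22}$, $\mathit{Suz}$ or $\mathit{Fi}_{22}$, and $\Out(X_0)$ is a $2$-group;
\item $X_0={}^2E_6(2)$, and $\Out(X_0)\cong\Sym(3)$ acts faithfully on the Sylow $2$-subgroup $C_2\times C_2$ of the multiplier;
\item $X_0=\mathrm{PSL}_n^\varepsilon(q)$ with $n\geq3$, and each perfect central extension of $X_0$ with center of odd order is a quotient of $\SL_n^\varepsilon(q)$.
\end{itemize}
\end{enumerate}
Here $\varepsilon=+$ refers to linear groups, and $\varepsilon=-$ to unitary groups written in an orthonormal basis.
Let $\phi$ be the automorphism raising matrix entries to the power of the characteristic, and let $\Theta=\GL_n^\varepsilon(q)\rtimes\langle\phi\rangle$.
This group induces a subgroup of index at most $2$ in the automorphism group of $\mathrm{PSL}_n^\varepsilon(q)$.
The next lemma refines (F1) for these groups by keeping track of scalars.

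\begin{lemma}\label{linear}
Let $x,y\in\Theta$, and let $\lambda\in\GL_n^\varepsilon(q)$ be a scalar matrix with $[x,y]\in\lambda\SL_n^\varepsilon(q)$.
Then $[xe,yf]=\lambda$ for some $e,f\in\SL_n^\varepsilon(q)$.
\end{lemma}
\begin{proof}
The invertible substitutions $(x,y)\mapsto(yx,y)$ and $(x,y)\mapsto(x,xy)$ preserve commutators and permute the pairs of cosets of $\SL_n^\varepsilon(q)$.
Since $\Theta/\GL_n^\varepsilon(q)$ is cyclic, the Euclidean algorithm allows us to assume that $x\in\GL_n^\varepsilon(q)$.
Changing $x$ within its coset, we may also assume that it is a monomial matrix whose underlying permutation is an $n$-cycle.

Any such matrix $u$ has minimal polynomial $X^n+(-1)^n\det u$. Both $x^y$ and $\lambda x$ are similar to matrices of this kind, and they have equal determinants by hypothesis.
So they are similar. Centralizers in the algebraic group $\GL_n$ are connected, so the Lang--Steinberg theorem gives $f\in\GL_n^\varepsilon(q)$ with $x^{yf}=\lambda x$,
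that is, $[x,yf]=\lambda$.

To arrange $\det f=1$, it suffices to show that every determinant of $\GL_n^\varepsilon(q)$ occurs in the centralizer of $x$.
Let $k$ be the largest power of the characteristic dividing $n$. Each eigenvalue of the semisimple part of $x$ has multiplicity $k$.
The center of the centralizer of this semisimple part in $\GL_n$ is a torus which commutes with $x$ and is stable under the Steinberg map defining $\GL_n^\varepsilon(q)$.
On this torus the determinant is $(t_1,\dots,t_{n/k})\mapsto(t_1\cdots t_{n/k})^k$, which is surjective and has connected kernel.
By the Lang--Steinberg theorem it is also surjective on fixed points.
\end{proof}

For a finite quasisimple group $L$, define a prime $p(L)$ as follows. If $Z(L)$ is a nontrivial $p$-group, put $p(L)=p$. Otherwise put $p(L)=2$.

\begin{lemma}\label{quasi}
Let $L$ be a quasisimple normal subgroup of a finite group $Y$ with $Z(L)\leq Z(Y)$, and let $p=p(L)$. Suppose that the images of $x,y\in Y$ in $\Out(L)$ have order prime to $p$,
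and that $[x,y]\in\kappa L$ with $\kappa\in C_Y(L)$. Then $[xe,yf]\in\kappa O_p(L)$ for some $e,f\in L$.
\end{lemma}
\begin{proof}
We may assume that $Y=L\langle x,y\rangle$. By (F1) for $Y/C_Y(L)$, there are $e,f\in L$ with $[xe,yf]\in C_Y(L)\cap\kappa L=\kappa Z(L)$.
This suffices if $Z(L)$ is a $p$-group. So assume that $|Z(L)|$ has two distinct prime divisors, and hence that $p=2$.

If $x,y$ induce inner automorphisms of $L$, we may assume that they centralize~$L$. Then $[x,y]\in\kappa Z(L)$ and $[xe,yf]=[x,y][e,f]$, so (F2) gives the result.
This covers the first case of~(F3). It also covers the second, where an outer automorphism of order $3$ cannot centralize the nontrivial Sylow $2$-subgroup of $Z(L)$.

In the remaining case we factor out $O_2(L)$, so that $L$ is a quotient of $\SL_n^\varepsilon(q)$.
The automorphisms induced by $x,y$ have odd order in $\Out(L)$, so they are induced by elements $\hat x,\hat y\in\Theta$.
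Write $[x,y]=\kappa l$, and lift $l\in L$ to $\hat l\in\SL_n^\varepsilon(q)$. The matrix $\lambda=[\hat x,\hat y]\hat l^{-1}$ acts trivially on $L$, so it is scalar.
Lemma~\ref{linear} gives $\hat e,\hat f\in\SL_n^\varepsilon(q)$ with $[\hat x,\hat y]^{-1}[\hat x\hat e,\hat y\hat f]=\hat l^{-1}$.
The left side is a product of conjugates of $\hat e^{\pm1},\hat f^{\pm1}$ by fixed words in $\hat x,\hat y$.
So the images $e,f\in L$ satisfy $[x,y]^{-1}[xe,yf]=l^{-1}$, that is, $[xe,yf]=\kappa$.
\end{proof}

\begin{proof}[Proof of the Theorem: necessity of {\rm(b)}]
Let $G$ be a nonabelian finite group whose noncommutators lie in $A=Z(G)$. We must find a prime $p$ such that all $p'$-elements of $A$ are commutators.
Let $M/A$ be a minimal normal subgroup of $G/A$. If it is a $p$-group for some prime $p$, then $M$ is nilpotent, and we put $N=O_p(M)$.
Otherwise $N=[M,M]$ is a central product of quasisimple groups $L=L_1,\dots,L_k$ which $G$ permutes transitively and whose centers lie in $A$, and we put $p=p(L)$.

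Let $a\in A$ be a $p'$-element. In both cases $N\not\leq A$, so the coset $aN$ contains a noncentral element, and hence a commutator $[x,y]$.
The group $\langle x,y\rangle N/N$ is nilpotent. Replacing $x,y$ by their $p'$-parts, we may assume that it is a $p'$-group, while still $[x,y]=aw$ for some $w\in N$.

If $N$ is a $p$-group, the Schur--Zassenhaus theorem allows us to choose $x,y$ in a complement to $N$ in $\langle x,y\rangle N$. Then $aw$ is a $p'$-element, so $w=1$, as required.

In the other case let $\widetilde N=L_1\times\dots\times L_k$ be the external direct product. Multiplication defines a homomorphism $\widetilde N\rtimes G\to G$.
Lift $w$ to $\tilde w\in\widetilde N$. The element $g=[x,y]\tilde w^{-1}$ of $\widetilde N\rtimes G$ centralizes $\widetilde N$ and maps to $a$.
Put $Y=L\rtimes N_G(L)$. The standard embedding $G\to N_G(L)\wr\Sym(k)$ extends to an embedding of $\widetilde N\rtimes G$ in $Y\wr\Sym(k)$ taking $\widetilde N$ onto $L^k$.
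Under this embedding $g$ fixes all $k$ points, and its coordinates lie in $C_Y(L)$.

Apply Lemma~\ref{surface} to $Y/O_p(L)$ and $E=L/O_p(L)$. On each orbit $\gamma=1$, and the right side of~\eqref{sureq} is the image of an element $\kappa\in C_Y(L)$.
Since $\langle x,y\rangle N/N$ is a $p'$-group and $N$ induces inner automorphisms of $L$, the image of $J_\omega$ in $\Out(L)$ is a $p'$-group.
So \eqref{sureq} is solvable by Lemma~\ref{quasi}. Thus $[xe,yf]\in gO_p(\widetilde N)$ for some $e,f\in\widetilde N$.
Mapping to $G$, we find that $az$ is a commutator for some $p$-element $z\in A$. Since $a$ is a power of the central commutator $az$, it is a commutator too.
\end{proof}

\end{document}
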